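# SHARP ASYMPTOTICS FOR THE CHEEGER CONSTANT AND THE MIXING TIME OF A RANDOM WALK ON A POISSON POINT PROCESS

Claude

*Autonomous unpublished manuscript*

We study the random walk with conductances $e^{-|x-y|^\alpha}$ on a Poisson point process of intensity $\rho$ in a cube of side $L$ in $\mathbb R^d$, $d\ge2$. For all $\alpha$ and $\rho$ we find the asymptotics, with constants, of the Cheeger constant, the relaxation time and the uniform mixing time. Each is the outcome of a competition between a homogenized term and the deepest local trap. At $\alpha=d$ the mixing time is almost surely diffusive above the intensity $\rho_c=2^{d-1}/\omega_d$ and not below it, where $\omega_d$ is the volume of the unit ball. In probability the transition is at $\rho_c/2$. We settle both critical cases and obtain limit laws in the subdiffusive phase.

## 1. Introduction

Let $\xi$ be a Poisson point process of intensity $\rho>0$ on $\mathbb R^d$, $d\ge2$. Fix $\alpha>0$ and join distinct points by the conductance
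$$c_{xy}=e^{-|x-y|^\alpha},\qquad c_{xx}=0.$$
We consider the associated random walks on $\xi_L=\xi\cap\Lambda_L$, where $\Lambda_L=[-L/2,L/2]^d$ and $L\in\mathbb N$. For $\alpha=1$ this is Mott variable-range hopping without energy marks [12].

Caputo and Faggionato [7] proved that for $\alpha<d$ the Cheeger constant is almost surely at least $c/L$ and the mixing time at most $CL^2$. Their result covers a class of point processes that includes the Poisson process. In the Poisson case they also showed that the mixing time is superpolynomial for $\alpha>d$. For $\alpha=d$ they showed that it is diffusive when $\rho$ is large, and exceeds any given power of $L$ when $\rho$ is small enough. This leaves open the intermediate intensities, the location of the transition, the growth rate in the slow phase, and the existence of limiting constants. We answer these questions for the Poisson process.

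Several related results should be mentioned. In infinite volume the walk satisfies a quenched invariance principle [8] and its generator homogenizes [11]. For i.i.d. conductances on $\mathbb Z^d$ with Dirichlet boundary conditions, a dichotomy between spectral homogenization and localization on traps is established in [13, 14, 20]. This is the closest precedent for our result on the relaxation time. Energies and spectra of finite-range Poisson graphs are homogenized in [3, 6]. Limits of Cheeger constants are known for planar percolation [5, 16], and a general criterion for the convergence of mixing times is given in [9]. Our traps are small components of a random geometric graph, and their analysis draws on ideas from [1, 10, 21, 22]. In particular, the constant $\theta$ below is the one in Penrose's law for the connectivity threshold in a cube [21].

Two features of the model need care. First, the deepest traps sit at the boundary of the box, and the boundary moves with $L$. This is why the almost sure threshold differs from the threshold in probability. Second, the uniform mixing time depends on the heat kernel at every point, including points inside traps and near corners.

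### 1.1. Main results

As in [7], there are three models $i=1,2,3$, with weights
$$w^1_x=1,\qquad w^2_x=\sum_{y\in\xi_L}c_{xy},\qquad w_x^3=\max\{1,w^2_x\}.$$
We fix $i$ and drop it from the notation. The generator is $\mathcal Lf(x)=w_x^{-1}\sum_{y\in\xi_L}c_{xy}(f(y)-f(x))$. For $U\subset\xi_L$ put
$$W(U)=\sum_{x\in U}w_x,\qquad M=W(\xi_L),\qquad \nu(U)=\frac{W(U)}M,\qquad Q(U)=\sum_{x\in U,\ y\in\xi_L\setminus U}c_{xy}.$$
For $f:\xi_L\to\mathbb R$ put
$$\|f\|^2=\sum_xw_xf(x)^2,\qquad E_p(f)=\tfrac12\sum_{x,y}c_{xy}|f(x)-f(y)|^p,\qquad E=E_2.$$

The isoperimetric profile is $\varphi_L(t)=\min\{Q(U)/W(U):0<\nu(U)\le t\}$, and the Cheeger constant is $\Phi_L=\varphi_L(1/2)$. The relaxation time $\gamma_L$ is the inverse of the spectral gap. With $h_t(x,y)=e^{t\mathcal L}(x,y)/\nu(y)$, the uniform mixing time is
$$\tau_L=\inf\{t:\ \max_{x,y}|h_t(x,y)-1|\le1/e\}.$$

We next define the homogenized constants. Let $\xi^0=\xi\cup\{0\}$ and write $\langle h\rangle=\frac\rho2\,\mathbb E\sum_{y\in\xi}c_{0y}h(\xi^0,y)$. For a bounded measurable function $g$ of the configuration, let $\nabla g(\xi^0,y)=g(\xi^0-y)-g(\xi^0)$. Set
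$$\sigma_p=\inf_g\big\langle|y_1+\nabla g|^p\big\rangle\quad(p=1,2),\qquad \mu=\rho\,\mathbb E\,w_0,\qquad D=\sigma_2/\mu,$$
where $w_0$ is computed in the whole of $\xi^0$. These constants are finite and positive (Appendix A). Let $t_d$ be the solution of
$$\Theta(t_d)=1+1/e,\qquad\text{where }\ \Theta(t)=\Big(\sum_{n\in\mathbb Z}e^{-\pi^2n^2t}\Big)^d .$$

Call a nonempty set $U\subset\xi_L$ *local* if its diameter is at most $\ell:=(\log L)^{5+2/\alpha}$. Let $\lambda(U)$ be the minimum of $E(f)/\|f\|^2$ over nonzero $f$ supported on $U$. The two trapping times are
$$S_L=\max_{U\text{ local}}\frac{W(U)}{Q(U)},\qquad T_L=\max_{U\text{ local}}\frac1{\lambda(U)}.$$
We write $a_L\sim b_L$ when $a_L/b_L\to1$.

**THEOREM 1.1.** *For all $d\ge2$, $\alpha>0$, $\rho>0$ and $i$, almost surely*
$$\frac1{\Phi_L}\sim\max\Big\{\frac{\mu L}{2\sigma_1},\,S_L\Big\}.\tag{1.1}$$
*Moreover, there is $C<\infty$ such that, almost surely for large $L$,*
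$$C^{-1}\le\varphi_L(t)\max\{t^{1/d}L,\,S_L\}\le C,\qquad \ell^CL^{-d}\le t\le\tfrac12.\tag{1.2}$$
*The lower bound holds for all $t\le1/2$.*

**THEOREM 1.2.** *For all $d\ge2$, $\alpha>0$, $\rho>0$ and $i$, almost surely*
$$\gamma_L\sim\max\Big\{\frac{L^2}{\pi^2D},\,T_L\Big\}.\tag{1.3}$$
*For $i=1,3$, almost surely*
$$\tau_L\sim\max\Big\{\frac{t_dL^2}{D},\ d\,T_L\log L\Big\}.\tag{1.4}$$
*For $i=2$, (1.4) holds in probability. The lower bound on $\tau_L$ in (1.4) holds almost surely, and so does the upper bound on the event that $T_L\log L=o(L^2)$.*

To describe the trapping times, let $k=1$ for $i=1,3$ and $k=2$ for $i=2$. Put
$$\rho_c=\frac{2^{d-1}}{\omega_d},\qquad\theta=\frac{\rho_c}\rho,\qquad\kappa=(d-1)\Big(k-\frac2d\Big).$$

**THEOREM 1.3.** *The following statements hold for both $T_L$ and $S_L$.*

(1) *For every $\alpha>0$, the ratio $(\log T_L)^{d/\alpha}/\log L$ tends to $\theta$ in probability. Almost surely its lower limit is $\theta$ and its upper limit is $2\theta$.*

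(2) *For $\alpha\ge d$, $T_L/S_L\to1$ in probability. There is $A\in(0,\infty)$ such that for every $y\in\mathbb R$,*
$$\mathbb P\Big((\log T_L)^{d/\alpha}\le\theta\log L-\tfrac{\theta\kappa}2\log\log L+y\Big)\to\exp(-Ae^{-2y/\theta}).$$

(3) *Let $\alpha=d$ and $a\in\mathbb Z$. Almost surely, $\limsup T_LL^{-2\theta}(\log L)^{a\theta}$ equals $0$ if $a\le k(d-1)-2$, and equals $\infty$ otherwise.*

For $\alpha<d$ it follows that $L\Phi_L$, $\gamma_L/L^2$ and $\tau_L/L^2$ converge almost surely to positive constants. In this range (1.2) replaces the term $L^{-\varepsilon}$ in [7, Theorem 1.1] by the optimal one. For $\alpha>d$ we get $\log\tau_L\sim(\theta\log L)^{\alpha/d}$ in probability. For $\alpha=d$ the phase diagram is as follows.

**COROLLARY 1.4.** *Let $\alpha=d$.*

(1) *If $\rho>\rho_c$, or if $\rho=\rho_c$ and $k(d-1)\ge3$, then $\tau_L/L^2\to t_d/D$ almost surely. Otherwise $\limsup\tau_L/L^2=\infty$ almost surely.*

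(2) *If $\rho>\rho_c$, or if $\rho=\rho_c$ and $k(d-1)\ge2$, then $\gamma_L/L^2\to1/(\pi^2D)$ almost surely. Otherwise $\limsup\gamma_L/L^2=\infty$ almost surely.*

(3) *If $\rho>2\rho_c$, or if $\rho=2\rho_c$ and $k(d-1)\ge2$, then $L\Phi_L\to2\sigma_1/\mu$ almost surely. Otherwise $\liminf L\Phi_L=0$ almost surely.*

(4) *Let $\mathbb P(Y\le s)=\exp(-As^{-2/\theta})$ for $s>0$. If $\rho<\rho_c/2$, or if $\rho=\rho_c/2$ and $\kappa<1$, then*
$$\frac{\tau_L}{L^\theta(\log L)^{1-\theta\kappa/2}}\to d\,Y\quad\text{in law}.$$
*If $\rho=\rho_c/2$ and $\kappa=1$, that is $d=i=2$, then $\tau_L/L^2\to\max\{t_2/D,2Y\}$ in law. In all other cases $\tau_L/L^2\to t_d/D$ in probability.*

**REMARK 1.** In contrast with [7], we treat only the Poisson process. For $i=2$ we do not claim the almost sure upper bound in (1.4) outside the diffusive phase.

Theorems 1.1 and 1.2 are proved in Sections 2 and 3. Section 4 contains the proofs of Theorem 1.3 and Corollary 1.4. The analysis of traps there uses only Section 2.1, so we use its results in Sections 2.2–3. Appendix A deals with homogenization and Appendix B with percolation. The constants $c,C$ do not depend on $L$, and $\ell^C$ stands for a power of $\log L$. Estimates for a fixed environment hold almost surely for large $L$, uniformly in the functions and sets involved.

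## 2. Isoperimetric inequalities

### 2.1. The basic construction

Partition $\Lambda_L$ into cubic *blocks* of side $b=L/\lfloor L(\log L)^{-3-2/\alpha}\rfloor$, so that $b\sim\ell/(\log L)^2$. Two blocks, or two cells, are *adjacent* if they share a face.

Partition each block into equal cubic *cells* of side between $K$ and $2K$, where $K$ is a large constant. A cell is *open* if it meets $\xi$.

Put $r_0=\log\log L$, and partition each block a second time into equal cubes of diameter between $r_0/4$ and $r_0/2$. The block is *regular* if all these cubes meet $\xi$. A *cluster* is a connected component of the union of the closed irregular blocks. Let $H_1,H_2,\dots$ be the sets of points of $\xi_L$ in the clusters, and let $H$ be their union.

**LEMMA 2.1.** *If $K$ is large, then almost surely for large $L$:*

(a) *Every cell has at most $\log L$ points, every block $B$ has $W(B\cap\xi)\le Cb^d$, and every ball of radius $C(\log L)^{1/d}$ centred in $\Lambda_L$ meets $\xi_L$.*

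(b) *At least half of the cells of each block are open. Let $R$ be the union of two adjacent blocks, and let $\mathcal S$ consist of between $1/8$ and $7/8$ of its cells. Then at least $cb^{d-1}$ pairs of adjacent open cells of $R$ have exactly one member in $\mathcal S$.*

(c) *Every cluster has at most $\log L$ blocks, and the proportion of irregular blocks tends to zero.*

The proof is in Appendix B. The ergodic theorem (A.1) gives $M\sim\mu L^d$. Hence $\nu(H)\to0$, and every nonempty $H_l$ is local. Local sets have at most $\ell^C$ points, and $e^{-C(\log L)^{\alpha/d}}\le w_x\le\ell^C$.

Let $E^\circ$ be the part of $E$ coming from pairs with $|x-y|<b$. By (a), any two points are joined by at most $CL$ steps of length at most $C(\log L)^{1/d}$. So $(\max f-\min f)^2\le CLe^{C(\log L)^{\alpha/d}}E^\circ(f)$. Since $b^\alpha\ge(\log L)^{2+3\alpha}$, it follows that
$$E(f)\le(1+o(1))E^\circ(f).\tag{2.1}$$

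Finally, call $U\subset\xi_L$ *$r$-isolated* if its distance from $\xi_L\setminus U$ exceeds $r$. Let $Z(r)$ be the union of all local $r$-isolated sets.

### 2.2. Coarse-graining

Mark one point in each open cell. Given $f$, let $F_B$ be a median of $f$ over the marked points of the block $B$, chosen among the values at these points. We regard $F$ as a step function on $\Lambda_L$, and also as a function on $\xi_L$. Let $\bar F$ be its Lebesgue average, and put $q=2d/(d-1)$.

**LEMMA 2.2.** *For $p=1,2$,*
$$b^{d-p}\sum_{B,B'\text{ adjacent}}|F_B-F_{B'}|^p\le CE_p(f).\tag{2.2}$$
*Consequently*
$$\nu(|F-\bar F|^q)^{2/q}\le CL^{2-d}E(f).\tag{2.3}$$

PROOF. Let $F_B<s<F_{B'}$. Apply Lemma 2.1(b) to the open cells of $B\cup B'$ whose marked point has $f>s$. Integrating over $s$ gives $b^{d-1}|F_B-F_{B'}|\le C\sum|f(x)-f(y)|$, where the sum is over marked points in adjacent cells of $B\cup B'$. There are $O(b^d)$ such pairs and each has $c_{xy}\ge c$. Hölder's inequality gives (2.2). The Sobolev–Poincaré inequality on the grid of blocks, together with $W(B\cap\xi)\le Cb^d$, gives (2.3). □

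The next lemma separates the part of $f$ that lives in traps, with no loss in the constants. Let $N_l$ be the set of points in the regular blocks touching the $l$th cluster. On $H_l$, define $f'$ by truncating $f$ to the interval $[\min_{N_l}f,\max_{N_l}f]$. Off $H$, put $f'=f$. Let $g=f-f'$ and $g_l=g1_{H_l}$.

**LEMMA 2.3.** *With $\chi_L=\ell^Ce^{r_0^\alpha}$,*
$$E(f')+\sum_lE(g_l)\le(1+o(1))E(f),\qquad\|f'-F\|^2\le\chi_LE(f).\tag{2.4}$$
*Moreover, for $r_0\le r<b$,*
$$\sum_{x\notin Z(r)}(f(x)-F(x))^2\le\ell^Ce^{r^\alpha}E(f).\tag{2.5}$$

PROOF. If $x\in H_l$ and $|x-y|<b$, then $y\in H_l\cup N_l$. On $H_l\cup N_l$, both $f'$ and $g_l$ are nondecreasing functions of $f$, and their sum is $f$. Hence $E^\circ(f')+\sum_lE^\circ(g_l)\le E^\circ(f)$. Now (2.1) gives the first inequality.

Let $e_x$ be the part of $E(f)$ coming from pairs within distance $C\ell$ of $x$. Then $\sum_xe_x\le\ell^CE(f)$. In a regular block any two points are joined by at most $\ell^C$ steps of length at most $r_0$. So $(f(x)-F(x))^2\le\ell^Ce^{r_0^\alpha}e_x$ for $x\notin H$.

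For $x\in H_l$,
$$|f'(x)-F(x)|\le\max_{y\in N_l}\big(|f(y)-F(y)|+|F(y)-F(x)|\big).$$
The last term is at most $\ell^C\sqrt{e_x}$, by the estimate in the proof of Lemma 2.2 along a chain of blocks. Summing over $x$ proves the second inequality.

Finally, if $x\in H_l\setminus Z(r)$, then a path in $H_l$ with steps of length at most $r$ leads from $x$ to $N_l$. The same estimates then give (2.5). □

We have $\chi_L=L^{o(1)}$. By Theorem 1.3(1), also $\ell^C\chi_L=o(S_L)$ for every $C$.

For $f_L:\xi_L\to\mathbb R$ and $u\in L^2(\Lambda_1)$, we write $f_L\to u$ if for every $\varepsilon>0$ there is a continuous $v$ with
$$\int(u-v)^2\le\varepsilon,\qquad\limsup\nu\big((f_L-v(\cdot/L))^2\big)\le\varepsilon.$$
The rescaled measures $\nu$ converge weakly to Lebesgue measure, so this convergence preserves scalar products. By Lemma 2.1(a), step functions $F_L$ with $F_L(L\,\cdot)\to u$ in $L^2(\Lambda_1)$ satisfy $F_L\to u$. The following result is proved in Appendix A.

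**PROPOSITION 2.4.** *Almost surely, for $p=1,2$:*

(a) *If $f_L\to u$ along a subsequence, then $\liminf L^{p-d}E_p(f_L)\ge\sigma_p\int|\nabla u|^p$. For $p=1$ the integral is the total variation in the open cube.*

(b) *For each $\varepsilon>0$ there are linear maps $u\mapsto u_L$ on $C^2(\Lambda_1)$ such that $\max|u_L-u(\cdot/L)|\to0$ and*
$$\limsup L^{p-d}E_p(u_L)\le(\sigma_p+\varepsilon)\int|\nabla u|^p.$$
*For $p=1$ we assert the last bound only when $u$ depends on the first coordinate alone.*

### 2.3. Proof of Theorem 1.1

We use Hadwiger's inequality [18], see also [2]: a set of volume $v$ in the open unit cube has relative perimeter at least $4v(1-v)$.

*2.3.1. The profile.* We claim that for $\nu(U)\le1/2$,
$$W(U)\le(1+o(1))S_LQ(U)+CQ(U)^{d/(d-1)}.\tag{2.6}$$
We may assume $Q(U)\le L^{d-1/2}$, since otherwise the last term exceeds $M$. Take $f=1_U$. Then $f'$ and $F$ take values in $\{0,1\}$, and each nonzero $g_l$ is plus or minus the indicator of a local set. By (2.4),
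$$W(U)\le\|g\|^2+\|f'-F\|^2+W(F=1)\le(1+o(1))S_LQ(U)+W(F=1).$$
Since $f'=0$ off $U\cup H$, (2.4) also gives $\nu(F=0)\ge1/4$. So the blocks with $F=0$ fill a positive fraction of $\Lambda_L$. The relative isoperimetric inequality in a cube and (2.2) give $W(F=1)\le CQ(U)^{d/(d-1)}$. This proves (2.6), and with it the lower bound in (1.2).

For the upper bound, note first that local sets have measure at most $\ell^CL^{-d}$, so $\varphi_L(t)\le1/S_L$. Next, tile space by a randomly shifted grid of cubes of side $s=ct^{1/d}L\ge b$. For small $c$ each tile has measure at most $t$. The mean of the sum of $Q$ over the tiles is at most $Cs^{-1}\sum c_{xy}|x-y|\le CM/s$, by (A.1). Hence some tile has $Q/W\le C/s$.

*2.3.2. The Cheeger constant.* Take a smooth nondecreasing function $u(x_1)$ that equals $0$ for $x_1\le-\varepsilon$ and $1$ for $x_1\ge\varepsilon$. We have $E_1(u_L)=\int Q(u_L>s)\,ds$. So for some $s\in(\varepsilon,1-\varepsilon)$, the set $\{u_L>s\}$ has $Q\le(\sigma_1+C\varepsilon)L^{d-1}$. This set and its complement both have measure at least $1/2-2\varepsilon$. Therefore
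$$\Phi_L\le\min\{(2\sigma_1/\mu+o(1))/L,\ 1/S_L\}.$$

Conversely, let $U_L$ attain $\Phi_L$, so that $Q(U_L)\le CW(U_L)/L$. Pass to a subsequence along which $\nu(U_L)\to v$.

If $v=0$, then $Q(U_L)^{d/(d-1)}=o(W(U_L))$, and (2.6) gives $\Phi_L\ge(1-o(1))/S_L$.

If $v>0$, then by (2.2) the rescaled functions $F$ are bounded in $BV$. Along a further subsequence they converge to the indicator of a set of volume $v$. So does $1_{U_L}$, by (2.4) and $\nu(H)\to0$. Proposition 2.4(a) gives
$$\liminf L^{1-d}Q(U_L)\ge4\sigma_1v(1-v)\ge2\sigma_1v.$$
Thus $\liminf L\Phi_L\ge2\sigma_1/\mu$. This proves (1.1). □

## 3. Relaxation and mixing times

Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\mathcal L$, with eigenfunctions $\psi_n$ orthonormal in $L^2(\nu)$. Let $0=\bar\lambda_0<\bar\lambda_1=\pi^2D\le\cdots$ be the Neumann eigenvalues of $-D\Delta$ on $\Lambda_1$.

### 3.1. The relaxation time

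Proposition 2.4(b) and the min–max principle give $\limsup L^2\lambda_n\le\bar\lambda_n$. Also $\gamma_L\ge(1-\nu(U))/\lambda(U)$ for every $U$. This proves the lower bound in (1.3).

By (2.4),
$$E(f')+\|g\|^2/T_L\le(1+o(1))E(f).\tag{3.1}$$
Combining this with (2.3) and (2.4), we get
$$\|f-\bar F\|\le\big((1+o(1))\sqrt{T_L}+CL\big)\sqrt{E(f)}.\tag{3.2}$$
Pass to a subsequence along which $L^2/T_L\to a\in[0,\infty]$. If $a=0$, then (3.2) proves (1.3).

Suppose $a>0$, and take $f=\psi_1$. Then $L^{2-d}E(f)$ is bounded, and so is $\bar F$ by (3.2). By (2.2) and Rellich's theorem, $F\to u$ along a subsequence, and then $f'\to u$ by (2.4). The function $g$ is bounded in $L^2(\nu)$ and is supported on $H$, where $\nu(H)\to0$. Hence $\nu(g)\to0$ and $\nu(f'g)\to0$. It follows that $\int u=0$ and $\nu(g^2)\to1-\int u^2$. By (3.1) and Proposition 2.4(a),
$$\liminf L^2\lambda_1\ge D\int|\nabla u|^2+a\Big(1-\int u^2\Big)\ge\min\{\pi^2D,a\}.$$
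When $a=\infty$, (3.1) forces $\nu(g^2)\to0$ and the term with $a$ is omitted. This proves (1.3).

When $a=\infty$, the same argument applies to every $\psi_n$. Along a subsequence, $\psi_n\to u_n$, where the $u_n$ are orthonormal and $D\int|\nabla u_n|^2\le\liminf L^2\lambda_n\le\bar\lambda_n$. By induction on $n$,
$$L^2\lambda_n\to\bar\lambda_n,\qquad\psi_n\to u_n,\tag{3.3}$$
and $(u_n)$ is an orthonormal basis of Neumann eigenfunctions.

### 3.2. A bound on the heat kernel

Let $T(U)$ be the maximum of $1/\lambda(V)$ over local sets $V\subset U$.

**LEMMA 3.1.** *Let $\nu(U)\le1/2$. For every $f$ supported on $U$ and every $G\subset\xi_L$,*
$$\|F1_G\|^2\le CL^2\nu(G)^{1/d}E(f).\tag{3.4}$$
*For every $\varepsilon>0$,*
$$1/\lambda(U)\le(1+\varepsilon)T(U)+C_\varepsilon\big(\chi_L+L^2\nu(U)^{1/d}\big).\tag{3.5}$$

PROOF. The function $f'$ vanishes off $U\cup H$, hence on a set of measure at least $1/3$. So (2.3) and (2.4) give $\bar F^2\le CL^{2-d}E(f)$. Thus (2.3) holds with $F$ in place of $F-\bar F$. Since $1-2/q=1/d$, Hölder's inequality gives (3.4).

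For (3.5) we may take $f\ge0$. Then $g^+$ is supported on $U$, and $E(g_l^+)\le E(g_l)$. So $\|g^+\|^2\le(1+o(1))T(U)E(f)$. It remains to use $\|f\|\le\|g^+\|+\|f'-F\|+\|F1_U\|$. □

For a fixed environment, call a sequence of values of $L$ *admissible* in each of the following cases:

- $i\in\{1,3\}$;
- $T_L\log L=o(L^2)$ along the sequence;
- $i=2$, $\alpha\ge d$, and the events of Lemma 4.4 eventually hold along the sequence, for all small rational $\delta$.

Every deterministic sequence has a subsequence that is almost surely admissible. It therefore suffices to prove the upper bound in (1.4) along admissible sequences.

**LEMMA 3.2.** *Along an admissible sequence, for every $\varepsilon>0$ and large $L$,*
$$\max_xh_t(x,x)\le C_\varepsilon\qquad\text{for }t\ge(1+\varepsilon)\,dT_L\log L+\varepsilon L^2.$$

PROOF. We use the spectral profile method [15], keeping track of the constant. Let $I(t)=h_t(x,x)$ and $f=h_{t/2}(x,\cdot)$. Then $\nu(f)=1$, $\nu(f^2)=I$ and $I'=-E(f)/M$.

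The function $(f-\varepsilon I)^+$ is supported on a set $U$ with $\nu(U)\le1/(\varepsilon I)$, and $\nu(((f-\varepsilon I)^+)^2)\ge(1-2\varepsilon)I$. Hence $-I'\ge(1-2\varepsilon)\lambda(U)I$. Put $\nu_*=\min_x\nu(x)$, so that $I(0)\le1/\nu_*$. By (3.5), $I$ falls to a level $N\ge2/\varepsilon$ within time
$$(1+C\varepsilon)T_L\log(1/\nu_*)+C_\varepsilon L^2N^{-1/d}.$$
Choose $N$ to be a large constant.

If $i=1,3$, then $\log(1/\nu_*)\le d\log L+C$ and we are done. If $T_L\log L=o(L^2)$, then $\alpha\le d$ by Theorem 1.3(1). So $\log(1/\nu_*)\le C\log L$, which is again enough.

In the remaining case, as long as $I\ge3M/\varepsilon$ we have $W(U)\le1/3$. Then $T(U)\le T_L(\log L)^{-\alpha}$ by Lemma 4.4(a). Since $\log(1/\nu_*)\le C(\log L)^{\alpha/d}$, this range of $I$ is crossed in time $o(T_L+L^2)$. We may therefore replace $\log(1/\nu_*)$ by $\log(3M/\varepsilon)$. □

### 3.3. Exit times

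**LEMMA 3.3.** *Consider an admissible sequence along which $T_L\log L/L^2$ has a finite limit. If $\nu(U_L)\to0$, then the mean exit time from $U_L$ is $o(L^2)$, uniformly in the starting point.*

PROOF. Suppose that $G\subset\xi_L$ satisfies $\|(f-F)1_G\|^2\le T'E(f)$ for all $f$. Let $v(x)$ be the mean time spent in $G$ before leaving $U_L$, starting from $x$. We first show, by Stampacchia's truncation method [23], that
$$\max v\le CT'\log\frac{2W(G)}{\min_Gw}+CL^2\nu(U_L)^{1/d}.\tag{3.6}$$

For $s\ge0$ let $f=(v-s)^+$ and $m(s)=W(G\cap\{v>s\})$. Since $-\mathcal Lv=1_G$ on $U_L$, we have $E(f)\le\sum_Gwf$. By (3.4),
$$\|f1_G\|^2\le\Gamma E(f),\qquad\text{where }\Gamma=2T'+CL^2(m(s)/M)^{1/d}.$$
The Cauchy–Schwarz inequality now gives $\sum_Gwf\le m(s)\Gamma$. Hence $m(s+2\Gamma)\le m(s)/2$. Iterating until $m<\min_Gw$ bounds $v$ on $G$, and the maximum principle gives (3.6).

By (2.4) and (3.1), $T'=3T_L$ is allowed for every $G$. The hypothesis forces $\alpha\le d$, so $\log(1/\nu_*)\le C\log L$. If $T_L\log L=o(L^2)$, the choice $G=\xi_L$ proves the lemma.

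Otherwise $\alpha=d$ and $\theta\le2$, by Theorem 1.3(1). Fix a small $\delta>0$, and put
$$r^d=(2-\delta)\log L,\qquad G=\{x\in Z(r):w_x\ge L^{-2\delta}\}.$$
By Lemma 4.2, $W(G)\le L^{C\delta}$. So the mean time spent in $G$ is at most $C\delta T_L\log L+o(L^2)\le C\delta L^2$.

For the complement of $G$ we may take $T'=\ell^CL^{2-\delta}$. Off $Z(r)$ this is (2.5). The set $Z(r)\setminus G$ is empty unless $i=2$. In that case, Lemma 4.4(b) lets us apply (2.5) at all points, with the factor $\ell^CL^{2+\delta}$, while $w_x<L^{-2\delta}$ on $Z(r)\setminus G$. So the mean time spent outside $G$ is $o(L^2)$. Letting $\delta\to0$ finishes the proof. □

### 3.4. Conclusion

We have $h_t(x,y)=\sum_ne^{-\lambda_nt}\psi_n(x)\psi_n(y)$. So $\tau_L$ is the first time at which $\max_xh_t(x,x)\le1+1/e$.

For every $U$, we have $\sum_{x\in U}e^{t\mathcal L}(x,x)\ge e^{-\lambda(U)t}$, and therefore $\max_xh_t(x,x)\ge e^{-\lambda(U)t}/\nu(U)$. Taking a local set that attains $T_L$ gives
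$$\tau_L\ge(d-o(1))T_L\log L.\tag{3.7}$$

Pass to a subsequence along which $dT_L\log L/L^2\to s_0\in[0,\infty]$. If $s_0=\infty$, Lemma 3.2 gives
$$\tau_L\le(1+\varepsilon)dT_L\log L+\varepsilon L^2+C_\varepsilon\gamma_L.$$
Then (1.4) follows from (1.3) and (3.7).

Suppose $s_0<\infty$, so that we may assume (3.3). For $s>0$, the diagonal $\sum_ne^{-\bar\lambda_ns}u_n(z)^2$ of the Neumann heat kernel has maximum $\Theta(Ds)$, attained at the corners. Keeping finitely many terms, (3.3) gives $\liminf\max_xh_{sL^2}(x,x)\ge\Theta(Ds)$. With (3.7), this is the lower bound in (1.4).

For the upper bound, fix $s>s_1>\max\{s_0,t_d/D\}$. By Lemma 3.2, $h_{s_1L^2}(x,x)\le C$. So each $\psi_n$ is bounded uniformly in $L$, and
$$\sum_{n>N}e^{-\lambda_nsL^2}\psi_n(x)^2\le Ce^{-(s-s_1)L^2\lambda_{N+1}}.\tag{3.8}$$

Let $v_L=\sum_{n\le N}a_n\psi_n$ and $v=\sum_{n\le N}a_nu_n$. Then $|\mathcal Lv_L|\le CL^{-2}$. For $\delta>0$, the set $U_L=\{v_L>\max v+\delta\}$ has $\nu(U_L)\to0$. Dynkin's formula at the exit time from $U_L$, together with Lemma 3.3, gives $\max v_L\le\max v+\delta+o(1)$.

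Apply this with $a_n=e^{-\bar\lambda_ns/2}\beta_n$, where $\beta$ runs through a fine finite net of the unit sphere of $\mathbb R^{N+1}$. We obtain
$$\limsup\max_x\sum_{n\le N}e^{-\lambda_nsL^2}\psi_n(x)^2\le\Theta(Ds)<1+1/e.$$
Taking $N$ large in (3.8) shows that eventually $\tau_L\le sL^2$. This completes the proof of Theorem 1.2. □

## 4. Proof of Theorem 1.3

In this section $u=r^d$ is always of order $\log L$. A point $z\in\Lambda_L$ has *type* $j$ if exactly $j$ facets of $\Lambda_L$ are within distance $3\ell$ of it. In the ball $B(z,3\ell)$ we then identify $\Lambda_L$ with $O_j=\{x:x_1,\dots,x_j\ge0\}$. We write $B^+=B(0,r)\cap O_j$, and $|\cdot|$ for volume. Put
$$\rho_j=\frac{\rho\omega_d}{2^j}=\frac{2^{d-1-j}}\theta,\qquad m_{j,n}(u)=L^{d-j}\,u^{-(d-1)(n-1+j/d)}\,e^{-\rho_ju}.$$
Thus $\rho|B^+|=\rho_ju$. We will use the inequalities $n\le2^{n-1}$ and $n+1\le2^n$, valid for integers $n\ge0$, with $n=d-j$.

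### 4.1. Isolated sets

The two volume estimates in this subsection are variants of those used for random geometric graphs in [21].

**LEMMA 4.1.** *For every $\varepsilon>0$,*
$$\mathbb P(Z(r)\ne\varnothing)\le\ell^C\sum_jL^{d-j}e^{-(1-\varepsilon)\rho_ju}.\tag{4.1}$$
*For every $\delta>0$ there is $\eta>0$ such that*
$$\mathbb P(\text{some local $r$-isolated set has diameter}\ge\delta r)\le\ell^C\sum_jL^{d-j}e^{-(1+\eta)\rho_ju}.\tag{4.2}$$

PROOF. Let $\varepsilon$ be small. Tile $\Lambda_L$ by equal cubes of diameter between $\varepsilon^2r/2$ and $\varepsilon^2r$. Suppose a local $r$-isolated set $U$ meets a tile whose centre $z$ has type $j$. Let $U'=U+\varepsilon B^+$, and define $a$ by $|U'|=a^d|B^+|$.

Tiles that meet $U+(1-\varepsilon^2)B^+$ contain no point of $\xi_L\setminus U$. By the Brunn–Minkowski inequality, their total volume is at least $(a+1-\varepsilon-\varepsilon^2)^d|B^+|$. Tiles that meet $U$ have total volume at most $|U'|$, because each of them lies in $U'$ after a shift by its own diagonal. Hence the empty tiles in $B(z,3\ell)$ have total volume at least
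$$\big[(a+1-\varepsilon-\varepsilon^2)^d-a^d\big]\,|B^+|.$$

The bracket is increasing in $a$. We always have $a\ge\varepsilon$, so it is at least $1-\varepsilon$. If $\operatorname{diam}U\ge\delta r>2\varepsilon r$, then $a\ge2^{1/d}\varepsilon$. Since $d\ge2$, the bracket is then at least $1+\eta$ when $\varepsilon$ is small.

A bounded number of empty tiles is enough to reach this volume, and they can be chosen in at most $\ell^C$ ways. There are at most $\ell^CL^{d-j}$ centres of type $j$. A union bound proves both claims. □

The bound (4.2) is at most $L^{-c}$ if $u\ge(\theta-o(1))\log L$. It is summable in $L$ if $u\ge(2\theta-o(1))\log L$.

**LEMMA 4.2.** *Let $\theta\le2$ and $u=(2-\delta)\log L$, with $\delta>0$ small. Almost surely, $\#Z(r)\le L^{C\delta}$ for large $L$, where $C$ depends only on $d$.*

PROOF. Take $\varepsilon=\delta$ in the last proof. The mean number of centres $z$ that have the required empty volume nearby is at most $L^{C\delta}$. These events have range of dependence $O(\ell)$. Split them into $\ell^C$ independent families and apply Chernoff's bound. Each tile contains at most $\ell^C$ points. □

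**LEMMA 4.3.** *If $\delta$ is small, the mean number of $r$-isolated sets with $n$ points and diameter at most $\delta r$ is at most $C2^{-n}\sum_jm_{j,\min(n,3)}(u)$. If the diameter is also required to be at least $1$, the bound gains a factor $e^{-cr^{d-1}}$.*

PROOF. For $x,y\in O_j$ with $|x-y|\le r$, we claim that
$$|(B(x,r)\cup B(y,r))\cap O_j|\ge|B^+|+cr^{d-1}\Big(|x-y|+\sum_{l\le j}\min(x_l,r)\Big).\tag{4.3}$$
For $l\le j$, the set $B(x,r)\cap O_j$ contains $x+B^+$ and a disjoint slab of volume at least $cr^{d-1}\min(x_l,r)$. The same is true for $y$, and $|x_l-y_l|\le\max(x_l,y_l)$. For $l>j$ with, say, $y_l\ge x_l$, consider the sets
$$x+\{v\in B^+:v_l<0\}\qquad\text{and}\qquad y+\{v\in B^+:v_l>x_l-y_l\}.$$
They are disjoint, with total volume at least $|B^+|+cr^{d-1}(y_l-x_l)$. Averaging these bounds gives (4.3).

For $n=1$, the lemma follows from the Mecke formula and (4.3) with $y=x$. For $n\ge2$, let $x,y$ realize the diameter $s$. The other points lie in $B(x,s)$, so in the Mecke formula they contribute at most
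$$\frac{(\rho\omega_ds^d)^{n-2}}{(n-2)!}\le C2^{-n}s^{d(\min(n,3)-2)}e^{2\rho\omega_ds^d}.$$
As $s\le\delta r$, the exponential is absorbed by half of the factor $e^{-\rho cr^{d-1}s}$ coming from (4.3). Integrating over $y$ gives $u^{-(d-1)(\min(n,3)-1)}$. Integrating over $x$ of type $j$ gives $L^{d-j}u^{-(d-1)j/d}$. On $s\ge1$ a further factor $e^{-cr^{d-1}}$ can be extracted. □

From now on $\delta$ in Lemma 4.3 is fixed.

### 4.2. Upper bounds

Let $U$ be local. Write its principal eigenfunction as $f=\sum_la_l1_{V_l}$, with $a_l>0$ and distinct nested sets $V_l\subset U$. Then $E(f)\ge\sum a_l^2Q(V_l)$ and $\|f\|\le\sum a_l\sqrt{W(V_l)}$. By the Cauchy–Schwarz inequality,
$$1/\lambda(U)\le\sum_lW(V_l)/Q(V_l).\tag{4.4}$$
In particular $S_L\le T_L\le\ell^CS_L$.

A local set that is not $r$-isolated has $W/Q\le\ell^Ce^{r^\alpha}$. So (4.1) gives the upper bounds in Theorem 1.3(1): $\theta$ in probability, and $2\theta$ almost surely.

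Next, let $(\log t)^{d/\alpha}$ be of order $\log L$, and define $r_-$ by $r_-^\alpha=\log t-C_0\log\log L$, with $C_0$ large. If two distinct nested sets are both $r_-$-isolated, the larger one has diameter greater than $r_-$. So outside the event in (4.2) with $r=r_-$, at most one $V_l$ is $r_-$-isolated, and (4.4) gives
$$T_L\le S_L+t/\log L.\tag{4.5}$$

Now let $\alpha\ge d$ and $u=(\log t)^{d/\alpha}$. A set $V$ with $n$ points has $W(V)\le n^2+Q(V)$. If $W(V)>tQ(V)$, then $Q(V)<2n^2/t$. Thus $V$ is $r_n$-isolated with $r_n^d=u-\log(2n^2)$. Also $n\ge k$, because single points have $W=Q$ in model 2. By Lemma 4.3,
$$\mathbb P(S_L>t)\le C\sum_jm_{j,k}(u)+\text{error},\tag{4.6}$$
where the error is the probability in (4.2) at $r_-$ plus the summable probability that Lemma 2.1(a) fails. Sets with more than $k$ points contribute at most $C\sum_jm_{j,k+1}(u)$.

Take $\alpha=d$ and $t=\varepsilon L^{2\theta}(\log L)^{-a\theta}$. The terms with $j\le d-2$ in (4.6) are summable in $L$. The other two satisfy
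$$m_{d-1,k}\asymp L^{-1}(\log L)^{a-k(d-1)+1-1/d},\qquad m_{d,k}\asymp L^{-1}(\log L)^{a/2-k(d-1)}.\tag{4.7}$$
Both are summable if $a\le k(d-1)-2$. With (4.5), this proves the first half of Theorem 1.3(3).

### 4.3. Lower bounds

Let $J$ be a segment of length $r/2$ in the middle half of an edge of $\Lambda_L$. Consider the event that, for some $x_0\in J$, the set $V=\xi_L\cap B(x_0,r)$ has exactly $k$ points, all within $r^{1-d}$ of $x_0$, and one of them projects onto $x_0$. There is at most one such $V$. By the Mecke formula, the event has probability at least $c(r/L)\,m_{d-1,k}(u)$. On this event $W(V)\ge c$ and $Q(V)\le\ell^Ce^{-(r-1)^\alpha}$.

When $\alpha=d$, we also require that the points of $B(x_0,C_1r)$ contribute at most $C_2e^{-u}$ to $Q(V)$. The conditional mean of this contribution is $O(e^{-u})$, so for large $C_2$ the requirement at most halves the probability. For large $C_1$ the remaining points contribute $o(e^{-u})$, by Lemma 2.1(a). So in this case $W(V)/Q(V)\ge ce^u$.

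We can choose $cL/r$ segments whose events are independent. Hence the event $\mathcal A_L$ that one of them occurs satisfies
$$\mathbb P(\mathcal A_L^c)\le\exp(-c\,m_{d-1,k}(u)).$$
For $u=(\theta-\varepsilon)\log L$ this is summable. So the lower limit in Theorem 1.3(1) is at least $\theta$. Convergence in probability follows, and it shows that the lower limit equals $\theta$.

The event $\mathcal A_L$ depends only on points within distance $Cr$ of $\partial\Lambda_L$. These events are therefore independent along a sequence of values of $L$ with gaps of order $(\log L)^{1/d}$. By the second Borel–Cantelli lemma, infinitely many occur provided that $m_{d-1,k}\le1$ and
$$\sum_L(\log L)^{-1/d}\,m_{d-1,k}(u)=\infty.$$
This holds for $u=(2\theta-\varepsilon)\log L$, which completes part (1).

For $\alpha=d$, take $e^u=L^{2\theta}(\log L)^{-a\theta}/\varepsilon$. By (4.7), the series diverges when $a\ge k(d-1)-2+2/d$, and so whenever $a\ge k(d-1)-1$. This completes part (3).

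### 4.4. The limit law

Let $\alpha\ge d$, and put
$$u=r^d=\theta\log L-\tfrac{\theta\kappa}2\log\log L+y,\qquad t=e^{r^\alpha}.$$
Then $m_{d-2,k}(u)\to\theta^{-\kappa}e^{-2y/\theta}$. All other $m_{j,n}(u)$ with $n\ge k$ tend to zero. By Section 4.2, up to an event of vanishing probability, $S_L>t$ if and only if there is a *trap*. By this we mean a set $V$ of $k$ points, of diameter at most $\delta r_-$, whose first point has type $j=d-2$, and with $W(V)>tQ(V)$.

We may ignore pairs at distance at least $b$ in this definition. By (2.1), this changes $t$ by a factor $1+o(1)$.

We first compute the mean number of traps. In the Mecke formula write $V=x_0+r^{1-d}X$, where $x_0$ is the projection of the first point onto the nearby two-dimensional face. The Jacobian is $u^{-\kappa}$. Give the other points $x$ the coordinates
$$e=\frac{x-x_0}{|x-x_0|},\qquad s=|x-x_0|^d-u.$$
Near $x_0$ they form a Poisson process of intensity $\rho_j\,ds\,de$ on $s>-u$, where $de$ is the uniform probability on the unit vectors of $O_j$. For fixed $X$, $z\in X$ and bounded $s$,
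$$|x-x_0-r^{1-d}z|^d=u+s-d\,e\cdot z+o(1).$$

If $V$ is a trap, there are no points with $s<-s_*$, for a constant $s_*=s_*(X)$. This has probability $e^{-\rho_j(u-s_*)}$. Condition on this event. Then $W(V)\to k$ in probability.

- If $\alpha=d$, then $tQ(V)$ converges in law to $\sum_{(e,s):s>-s_*}\sum_{z\in X}e^{-s+d\,e\cdot z}$. The tail of the sum is controlled by its mean. The limit has no atoms and charges every neighbourhood of $0$.
- If $\alpha>d$, each term of $tQ(V)$ tends to $0$ or $\infty$, and the tail has vanishing mean. In the limit, $V$ is a trap exactly when every point has $s>d\max_{z\in X}e\cdot z$.

In both cases $e^{\rho_ju}\,\mathbb P(V\text{ is a trap})$ has a positive finite limit that does not depend on $y$. The bound (4.3) provides domination in $X$. Hence the mean number of traps tends to $Ae^{-2y/\theta}$ for some $A\in(0,\infty)$.

Now divide the two-dimensional faces into squares of side about $b$. Let $Y_\beta$ indicate that some trap has $x_0$ in square $\beta$. Each $Y_\beta$ is independent of the family of indicators outside a neighbourhood $\mathcal N_\beta$ of bounded size. The Chen–Stein bound [4] states that
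$$\Big|\mathbb P\Big(\sum Y_\beta=0\Big)-e^{-\sum\mathbb EY_\beta}\Big|\le\sum_\beta\sum_{\beta'\in\mathcal N_\beta}\mathbb EY_\beta\,\mathbb EY_{\beta'}+\sum_\beta\sum_{\beta'\in\mathcal N_\beta\setminus\{\beta\}}\mathbb E[Y_\beta Y_{\beta'}].$$
The first sum is at most $\ell^CL^{-2}$.

Distinct traps are more than $r_-$ apart. So a square carries at most $\ell^C$ traps, and the union of two traps in the same or neighbouring squares is a local $r_-$-isolated set of diameter at least $r_-$. By the union bound that proved (4.2), the mean number of such pairs is at most $\ell^CL^{-c}$. Thus the second sum vanishes, and $\sum\mathbb EY_\beta\to Ae^{-2y/\theta}$.

This proves the limit law for $S_L$. Letting $y\to-\infty$ in (4.5) gives $T_L/S_L\to1$ in probability. Theorem 1.3 is proved. □

### 4.5. Model 2, and the phase diagram

**LEMMA 4.4.** *Let $i=2$ and $\alpha\ge d$. With probability tending to one:*

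(a) *Every local $U$ with $W(U)\le1/3$ has $1/\lambda(U)\le T_L(\log L)^{-\alpha}$.*

(b) *If $\theta\le2$ and $\delta>0$ is fixed, then $Z(r)=\varnothing$ for $r^d=(2+\delta)\log L$.*

PROOF. Part (b) follows from (4.1). For (a), take $t$ as in Section 4.4 with $y=-\log\log L$. Then $T_L>t$ with probability tending to one.

We have $r_-^d\ge\theta\log L-C\log\log L$. By (4.2) and the second statement of Lemma 4.3, with probability tending to one no local $r_-$-isolated set has diameter at least $1$.

If $W(U)\le1/3$, the points of $U$ are more than $1$ apart. So each nonempty $V\subset U$ either is a single point, with $W(V)=Q(V)$, or is not $r_-$-isolated. By (4.4), $1/\lambda(U)\le\ell^Ct(\log L)^{-C_0}$. It suffices to take $C_0$ large. □

PROOF OF COROLLARY 1.4. Combine Theorems 1.1 and 1.2 with Theorem 1.3. Away from the critical intensities, parts (1)–(3) follow from Theorem 1.3(1). At the critical intensities, use Theorem 1.3(3) with $(\theta,a)=(1,1)$, $(1,0)$ and $(1/2,0)$, respectively. Part (4) follows from (1.4) and Theorem 1.3(2), which says that $T_LL^{-\theta}(\log L)^{\theta\kappa/2}\to Y$ in law. □

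## APPENDIX A: HOMOGENIZATION

We prove Proposition 2.4 by the classical duality between correctors and divergence-free fluxes [19]. By the ergodic theorem, if $h(\xi^0)$ is integrable, then almost surely, for all continuous $v$,
$$L^{-d}\sum_{x\in\xi_L}v(x/L)\,h(\xi-x)\to\rho\,\mathbb E[h(\xi^0)]\int_{\Lambda_1}v.\tag{A.1}$$
We apply this to countably many $h$ only. It implies $\sum_{x\in\xi_L,\,y\in\xi\setminus\Lambda_L}c_{xy}=o(L^d)$. Hence $M\sim\mu L^d$, and the rescaled $\nu$ converges weakly to Lebesgue measure. By rotation invariance,
$$\inf_g\langle|a\cdot y+\nabla g|^p\rangle=\sigma_p|a|^p,\qquad a\in\mathbb R^d.\tag{A.2}$$

PROOF OF (b). Choose bounded functions $g_l$ that nearly attain (A.2) for the coordinate vectors. Put
$$u_L(x)=u(x/L)+L^{-1}\sum_l\partial_lu(x/L)\,g_l(\xi-x).$$
By Taylor's formula and (A.1),
$$\limsup L^{p-d}E_p(u_L)\le\int_{\Lambda_1}\Big\langle\Big|\sum_l\partial_lu(z)\,(y_l+\nabla g_l)\Big|^p\Big\rangle\,dz.$$
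This gives the claim when $u$ depends on one coordinate. For $p=2$, each $y_l+\nabla g_l$ is close in $L^2$ to the projection of $y_l$ orthogonal to the gradients. Projection is linear, so (A.2) gives the claim for all $u$. □

Applying (2.2) to $u_L$ with $u(x)=x_1$ shows that $\sigma_p>0$.

PROOF OF (a). Truncation decreases $E_p$, and $\int|\nabla u|^p$ is lower semicontinuous. So we may assume that the $f_L$ are uniformly bounded. Extend them by zero outside $\Lambda_L$.

Let $p'$ be the exponent conjugate to $p$, and let $e$ be a unit vector. By (A.2) and the Hahn–Banach theorem, there is $J_e$ of norm at most $1$ in $L^{p'}(\langle\cdot\rangle)$ such that
$$\langle J_e\nabla g\rangle=0\ \text{ for all }g,\qquad\langle J_e\,e\cdot y\rangle=\sigma_p^{1/p}.$$
Since $\langle J_e\,a\cdot y\rangle\le\sigma_p^{1/p}|a|$ for every $a$, we get $\langle J_e\,y\rangle=\sigma_p^{1/p}e$.

The map $(\xi^0,y)\mapsto(\xi^0-y,-y)$ preserves $\langle\cdot\rangle$ and reverses the signs of $y$ and $\nabla g$. So we may take $J_e$ antisymmetric. Writing $J_e(x,y)$ for $J_e(\xi-x,y-x)$, we then have
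$$J_e(x,y)=-J_e(y,x),\qquad\sum_{y\in\xi}c_{xy}J_e(x,y)=0.$$

Let $\phi$ be smooth, with compact support in the open unit cube. The last two identities give
$$\frac{L^{1-d}}2\sum_{x,y\in\xi}c_{xy}(f_L(y)-f_L(x))\,\phi(x/L)J_e(x,y)=-\frac{L^{1-d}}2\sum_{x}f_L(x)\sum_{y}c_{xy}\big(\phi(y/L)-\phi(x/L)\big)J_e(x,y).$$
The right side converges to $-\sigma_p^{1/p}\int u\,e\cdot\nabla\phi$. To see this, expand $\phi$ to first order, replace $f_L$ by a continuous approximation of $u$, and use (A.1). The replacement is justified because $f_L$ is bounded and $\sum_yc_{0y}|y||J_e|$ is integrable. Here convergence in $\nu$-measure implies convergence in normalized counting measure, since the proportion of points with small $w_x$ is small.

On the left side, pairs with $y\notin\Lambda_L$ have $|x-y|\ge cL$ and contribute $O(1/L)$. Now sum over a finite family $(e_n,\phi_n)$, and put $\Psi=\sum_n\phi_ne_n$. Hölder's inequality and (A.1) give
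$$\sigma_p^{1/p}\Big|\int u\operatorname{div}\Psi\Big|\le\liminf\big(L^{p-d}E_p(f_L)\big)^{1/p}\,\Big\|\sum_n|\phi_n|\Big\|_{L^{p'}(\Lambda_1)}.$$

Every smooth compactly supported vector field $\Psi$ has such a representation with $\sum|\phi_n|\le|\Psi|+\varepsilon$, and with the $e_n$ in a fixed countable dense set containing the coordinate vectors. Indeed, approximate $\Psi$ using a fine partition of unity, and expand the small remainder in coordinates. Taking the supremum over $\Psi$ proves (a). □

## APPENDIX B: PERCOLATION RESULTS

We prove Lemma 2.1. All exceptional probabilities below are summable in $L$. Let $m\asymp b$ be the number of cells along a side of a block.

(a) The first and third statements follow from Poisson tail bounds. Let $n_z$ be the number of points in the cell $z$. Hoeffding's inequality for $\min(n_z,\log L)^2$ shows that $\sum_{z\in B}n_z^2\le Cm^d$ for every block, since $m^d\ge c(\log L)^6$. Using $n_zn_{z'}\le n_z^2+n_{z'}^2$,
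$$W(B\cap\xi)\le C\sum_{v\in\mathbb Z^d}e^{-c|v|^\alpha}\sum_{z\in B+v}n_z^2\le Cb^d,$$
where only cells of $\Lambda_L$ are counted.

(b) Put $\eta=1/(40d)$. A *slice* of $R$ is a two-dimensional array of its cells parallel to two coordinate axes. Its sides have $m$ or $2m$ cells.

We use the standard crossing argument, see [17]. Suppose a slice has fewer than $(1-\eta)a$ disjoint open crossings between two opposite sides of $a$ cells. By Menger's theorem and planar duality, the other two sides are joined by a self-avoiding path, with diagonal steps allowed, of length $n\ge a$ and with at least $\eta n$ closed cells. This has probability at most
$$2m\sum_{n\ge m}16^ne^{-\rho K^d\eta n}\le Ce^{-m}$$
when $K$ is large. So we may assume that every slice has these crossings in both directions. In particular, at least half of each block is open.

Colour the cells according to membership in $\mathcal S$. Call a slice *cut* if it contains at least $\eta m$ pairs of adjacent open cells of different colours. In a slice that is not cut, at least $(1-2\eta)a$ crossings in each direction are monochromatic. Crossings in different directions intersect, so they all have the same colour. They cover a fraction at least $1-2\eta$ of the slice. Thus the variance of $1_{\mathcal S}$ on the slice is at most $2\eta$.

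Let $\zeta$ be the largest proportion of cut slices in a family of parallel slices. The variance on a product space is at most the sum of the mean variances in the coordinate directions. Each of those is at most the mean variance on the slices of a family containing that direction. Therefore
$$\tfrac7{64}\le\operatorname{Var}_R(1_{\mathcal S})\le d(2\eta+\zeta).$$
Hence $\zeta\ge1/(20d)$. A family contains at least $m^{d-2}$ slices, so there are at least $cm^{d-1}$ pairs as required.

(c) Blocks are irregular independently, with probability $p_L\le Cb^de^{-cr_0^d}$. This tends to $0$ because $d\ge2$. A cluster with more than $\log L$ blocks has probability at most $L^d(Cp_L)^{\log L}$. The statement on the proportion follows from Hoeffding's inequality. □
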